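\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\def\Trp{\mathrm{Tr}^{+}}
\def\sub{P_{\mathrm{sub}}}
\def\subbar{\overline{P}_{\mathrm{sub}}}
\def\dif{\partial}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Y{\mathcal{Y}}
\def\Sch{\mathcal{S}}

\title[Tangent bicharacteristics and $C^{\infty}$ well posedness]
{Tangent bicharacteristics as an obstruction to $C^{\infty}$ well posedness
for hyperbolic operators with double characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider hyperbolic operators of any order, with smooth coefficients,
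whose fundamental matrix has a Jordan block of size four on a smooth double
manifold. We prove that if a bicharacteristic is tangent to this manifold and
the positive trace vanishes, then the Cauchy problem is $C^{\infty}$ ill posed
for all lower order terms. This was known for model operators. More
generally, the Ivrii--Petkov--H\"ormander inequality must be strict wherever a
cubic invariant of the principal symbol is not zero.
\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problem for a hyperbolic operator $P$ with double characteristics
is governed, to a first approximation, by two invariants: the subprincipal
symbol $\sub$, and the fundamental matrix $F_p$ of the principal symbol $p$,
that is half the linearization of the Hamilton field $H_p$ at a double point.
Ivrii and Petkov \cite{IP} and H\"ormander \cite{Ho1} proved that, at every
double point where $F_p$ has no nonzero real eigenvalue, $C^{\infty}$ well
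posedness requires
\begin{equation}\label{IPH}
\im\sub=0,\qquad |\sub|\leq\Trp F_p .
\end{equation}
Here $\Trp F_p$ is the sum of the $\mu_j>0$ such that $i\mu_j$ is an
eigenvalue of $F_p$. When $\Trp F_p=0$, \eqref{IPH} is the Levi condition
$\sub=0$.

The spectrum of $F_p$ is not the only geometric datum that matters. If $F_p$
has a Jordan block of size four, an integral curve of $H_p$ made of simple
characteristics may converge to a point $\rho$ of the double manifold
$\Sigma$. As is customary, such a curve is called a bicharacteristic
\emph{tangent to $\Sigma$ at $\rho$}. When there are none, the energy method
of Ivrii \cite{Iv} and H\"ormander applies, and the Levi condition is
sufficient if $\Trp F_p=0$, see \cite[Ch.~5]{NBook}. In the opposite
direction, Bernardi and Nishitani \cite{BNJ} discovered that the Cauchy
problem for
\begin{equation}\label{model}
-D_0^2+2x_1D_0D_n+D_1^2+x_1^3D_n^2 ,
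\end{equation}
which satisfies the Levi condition and has tangent bicharacteristics, is not
solvable in the Gevrey classes of order $s>5$.

This raises the question whether tangent bicharacteristics obstruct well
posedness for \emph{every} operator. To our knowledge the available results
concern particular operators: \eqref{model} with lower order terms in
\cite[Ch.~6]{NBook}, a family of examples with a change of spectral type in
\cite{BNN}, and the model of \cite{Ber}. The Gevrey thresholds for arbitrary
lower order terms, a different question, are studied in \cite{N26}. In this
paper we answer the question in the $C^{\infty}$ category, for operators of
any order and double manifolds of any codimension.

The starting point is the mechanism of \cite{BNJ} and \cite{BN3}. A zero of a
Stokes coefficient of the equation $w''=(X^3+\zeta X)w$, found by Picard's
theorem, gives a rapidly decreasing solution with $\zeta$ not real. A
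hypothetical solution of the Cauchy problem is then tested against null
solutions built from $w$. In those papers the null solutions come from
separation of variables, which is not possible for a general operator. We
show that the same equation still appears, as the leading part of $P$ on
anisotropic wave packets that travel along a distinguished curve of $\Sigma$,
and that all the remaining terms can be solved away.

Let $P(x,D)$ be a differential operator of order $m\geq2$ with $C^{\infty}$
coefficients near the origin of $\R^{n+1}$, $x=(x_0,x')$. We suppose that the
coefficient of $D_0^m$ is $\pm1$ and that $p$ is hyperbolic with respect to
$\xi_0$. Let $\bar\rho=(0,\bar\xi)$ be a double characteristic. Near
$\bar\rho$ we make the usual assumptions on the set $\Sigma$ of double
characteristics:
\begin{itemize}
\item[(H1)] $\Sigma$ is a $C^{\infty}$ manifold, on which the rank of the
Hessian of $p$ equals the codimension of $\Sigma$;
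\item[(H2)] the symplectic form has constant rank on $\Sigma$;
\item[(H3)] $\Ker F_p^2\cap\im F_p^2\neq\{0\}$ at every point of $\Sigma$.
\end{itemize}
There is then a real function $S$ vanishing on $\Sigma$ such that
$H_S\in\Ker F_p^2\cap\im F_p^2$ and $F_pH_S\neq0$ on $\Sigma$. The function
$H_S^3p$ on $\Sigma$ is the cubic invariant studied in \cite{BB}, \cite{BBP}
and \cite{N04}. Its zeros do not depend on $S$, see Lemma \ref{normal}.

As in \cite{NBook}, the Cauchy problem is called $C^{\infty}$ well posed near
the origin if there is a neighborhood $\mathcal O$ of $0$ with the following
property: for all small $|t|$ and all $f\in C_0^{\infty}(\mathcal O)$
vanishing for $x_0<t$, the equation $Pu=f$ has a unique solution
$u\in H^{\infty}(\mathcal O)$ vanishing for $x_0<t$. By Borel's lemma this
implies that, for each $\phi\in H^{\infty}(\R^n)$, the problem
\begin{equation}\label{CP}
\begin{cases}
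Pu=0,\\
D_0^ju(0,x')=0\ \ (j\leq m-2),\quad D_0^{m-1}u(0,x')=\phi(x')
\end{cases}
\end{equation}
has a smooth solution near the origin. Our first result denies even this.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H3)} and $H_S^3p(\bar\rho)\neq0$. Suppose that one of the
two functions $\Trp F_p\pm\sub$ on $\Sigma$ vanishes at $\bar\rho$ together
with its differential. Then, for all $\phi$ outside a meagre subset of
$H^{\infty}(\R^n)$, problem \eqref{CP} has no solution of class $C^m$ in any
neighborhood of the origin in $\{x_0\geq0\}$.
\end{theorem}

From it we deduce a necessary condition that goes beyond \eqref{IPH}.

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[\rm(i)] If the Cauchy problem is $C^{\infty}$ well posed near the
origin, then $|\sub|<\Trp F_p$ at every point of $\Sigma$ near $\bar\rho$
where $H_S^3p\neq0$.
\item[\rm(ii)] If a bicharacteristic is tangent to $\Sigma$ at $\bar\rho$ and
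$\Trp F_p(\bar\rho)=0$, then the Cauchy problem is not $C^{\infty}$ well posed
near the origin, whatever the lower order terms are. For arbitrary $\Trp F_p$,
the tangent bicharacteristic gives the same conclusion if $|\sub|=\Trp F_p$ on
$\Sigma$ near $\bar\rho$.
\end{itemize}
\end{theorem}

Together with \eqref{IPH} and the sufficiency result quoted above, this gives
a characterization.

\begin{corollary}\label{cor}
Let $m=2$. Assume that {\rm(H1)--(H3)} hold at all double characteristics over
a neighborhood of the origin and that $\Trp F_p=0$ there, which is automatic
if $\Sigma$ has codimension three. The Cauchy problem is $C^{\infty}$ well
posed near the origin if and only if, over some neighborhood of the origin,
$\sub=0$ on $\Sigma$ and no bicharacteristic is tangent to $\Sigma$.
\end{corollary}

Our solutions vary exponentially at the rate $|\xi|^{1/5}$, as in \cite{BNJ}.
However, their errors are only shown to be $O(|\xi|^{-\infty})$, so we do not
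obtain the Gevrey threshold $5$ for general operators.

In Section \ref{sec:red} we reduce $P$ to a cubic model along a curve of
$\Sigma$. In Section \ref{sec:fail} we recall what we need on Stokes
coefficients, invert the model and prove Theorem \ref{thm1}. Section
\ref{sec:bich} relates the cubic invariant to the bicharacteristics, proves
Theorem \ref{thm2}, and extends Theorem \ref{thm1} to a class of operators
with a change of spectral type.

\section{Reduction to a cubic model}\label{sec:red}

We write $\{f,g\}=H_fg=\sum(\dif_{\xi_j}f\,\dif_{x_j}g-\dif_{x_j}f\,\dif_{\xi_j}g)$.
Homogeneity in $\xi$ of the auxiliary functions will not be needed. The
following normal form is close to those of \cite{N04} and \cite{NBook}.

\begin{lemma}\label{normal}
Near $\bar\rho$ there are real defining functions $\Lambda$, $\varphi$,
$\psi$, $\alpha=(\alpha_1,\dots,\alpha_{2k})$, $\beta=(\beta_1,\dots,\beta_l)$
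of $\Sigma$, with independent differentials, and smooth $e\neq0$ and
$c=(c_1,\dots,c_{2k})$, such that
\begin{equation}\label{nf}
p=e\bigl(2\varphi\Lambda+\psi^2+|\alpha|^2+|\beta|^2
+\Lambda(2c\cdot\alpha-\Lambda)\bigr).
\end{equation}
The functions $\Lambda-\xi_0,\varphi,\psi,\alpha,\beta$ do not depend on
$\xi_0$. Moreover, on $\Sigma$:
\begin{itemize}
\item[\rm(i)] $\{\psi,\varphi\}\neq0$, the matrix $M=(\{\alpha_j,\alpha_i\})_{i,j}$
is invertible, and all other brackets between the defining functions vanish;
\item[\rm(ii)] the nonzero eigenvalues of $F_p$ are those of $eM$, so that
$\Trp F_p$ is smooth on $\Sigma$;
\item[\rm(iii)] $H_S^3p$ is a nonvanishing multiple of
$\kappa=\{\psi,\{\psi,\Lambda\}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By hyperbolicity, (H1) and the Morse lemma with parameters,
\[
p=e\,p_2,\qquad p_2=-\varphi_0^2+\varphi_1^2+\dots+\varphi_r^2 ,
\]
where $\varphi_0-\xi_0,\varphi_1,\dots,\varphi_r$ do not depend on $\xi_0$ and
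the $d\varphi_j$ are independent. We may rotate $(\varphi_1,\dots,\varphi_r)$
by any smooth orthogonal matrix depending on $(x,\xi')$.

At a point of $\Sigma$ let $N$ be the span of the $d\varphi_j$, with the
Lorentz product $\langle\cdot,\cdot\rangle$ whose matrix in this basis is
$\mathrm{diag}(-1,1,\dots,1)$. The Poisson bracket is a skew form on $N$. The
map $df\mapsto H_f$ identifies $N$ with $\im F_p$, and $F_p$ acts on it as
$\pm e\mathcal F$, where
\[
\mathcal F\,df=\tfrac12\,d\{p_2,f\},\qquad
\langle\mathcal F\,df,dg\rangle=\{g,f\}.
\]
Hence $\im\mathcal F=(\Ker\mathcal F)^{\perp}$, and $\Ker\mathcal F$ has
constant dimension by (H2). By (H3) we have $\Ker F_p\cap\im F_p^2\neq\{0\}$,
so $\Ker\mathcal F\cap(\Ker\mathcal F)^{\perp}\neq\{0\}$. This space is totally
isotropic. It is therefore a null line, and it depends smoothly on the point.
After a rotation it is spanned by $d\Lambda$, $\Lambda=\varphi_0+\varphi_1$,
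and
\begin{equation}\label{p2}
p_2=2\varphi_1\Lambda-\Lambda^2+\varphi_2^2+\dots+\varphi_r^2 .
\end{equation}

Let $E$ be the span of $d\varphi_2,\dots,d\varphi_r$, let $E_0\subset E$ be
the radical of the bracket restricted to $E$, and let $E_1\subset E_0$ consist
of the elements that also commute with $d\varphi_1$. Since
$\Ker\mathcal F\subset(d\Lambda)^{\perp}=\R\,d\Lambda\oplus E$, we have
$\Ker\mathcal F=\R\,d\Lambda\oplus E_1$. If $E_1=E_0$, there would be $df\in E$
with $\{\varphi_1,\cdot\}=\{f,\cdot\}$ on $E$. Then $d\varphi_1-df$ would
belong to $\Ker\mathcal F$, although it is not orthogonal to $d\Lambda$. Thus
$\dim E_0=\dim E_1+1$, and both spaces vary smoothly.

Rotate $\varphi_2,\dots,\varphi_r$ into $(\psi,\alpha,\beta)$, so that $d\beta$
spans $E_1$, $d\psi$ and $d\beta$ span $E_0$, and $d\alpha$ spans the
orthogonal complement of $E_0$ in $E$. Then $M$ is invertible, and we can
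choose $c(x,\xi')$ so that $\varphi=\varphi_1-c\cdot\alpha$ commutes with
$\alpha$ on $\Sigma$. This gives \eqref{nf} and (i). Now
\[
\mathcal F\,df=\{\varphi_1,f\}d\Lambda+\{\psi,f\}d\psi
+\textstyle\sum_j\{\alpha_j,f\}d\alpha_j .
\]
This proves (ii), and shows that $\Ker F_p^2\cap\im F_p^2$ is spanned by
$H_{\psi}$ and $H_{\Lambda}$.

Consequently $S=a\psi+a'\Lambda$ with $a\neq0$, up to a function vanishing to
second order on $\Sigma$. On $\Sigma$ the field $H_S$ annihilates
$\Lambda,\psi,\alpha,\beta$, so Leibniz' rule gives
$H_S^3p=6e\,(H_S\varphi)(H_S^2\Lambda)$. Since $H_{\Lambda}$ is tangent to
$\Sigma$, we have $H_S^2\Lambda=a^2\kappa$ there. Thus
$H_S^3p=6ea^3\{\psi,\varphi\}\kappa$.
\end{proof}

Let $\rho(t)=(t,\xi_0(t),\rho'(t))$, $\rho'(t)\in T^*\R^n$, be the integral
curve of $H_{\Lambda}$ through $\bar\rho$. It lies in $\Sigma$, and
$d\varphi,d\psi,d\alpha,d\beta$ vanish on its tangent. Their restrictions to
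$\{x_0=t\}$ are therefore still independent. By Lemma \ref{normal} (i) and the
linear Darboux theorem with a parameter, there is a smooth family of
symplectic matrices $R(t)$ such that, in the coordinates $z=(y,\eta)$ given by
$(x',\xi')=\rho'(t)+R(t)z$,
\begin{equation}\label{frame}
\begin{gathered}
\varphi=b(t)y_1+O(|z|^2),\qquad \psi=\eta_1+O(|z|^2),\\
\alpha=A(t)(y_I,\eta_I)+O(|z|^2),\qquad \beta=\eta_J+O(|z|^2).
\end{gathered}
\end{equation}
Here $y=(y_1,y_I,y_J,y_K)$ with $y_I\in\R^k$, $y_J\in\R^l$, while $b(t)\neq0$
and $A(t)$ is invertible.

We quantize this moving frame as in the propagation of coherent states
\cite{CR}. Let $h>0$ be small and let $a^w$ denote the $h$-Weyl quantization.
Let $U(t)$ be the product of the phase space translation by $\rho'(t)$, a
metaplectic operator associated with $R(t)$, and a scalar factor of modulus
one. It is unitary on $L^2(\R^n)$, preserves $\Sch(\R^n)$, and satisfies
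\[
U^{-1}a^wU=a(\rho'(t)+R(t)z)^w,\qquad U^{-1}hD_tU=hD_t+g^w
\]
for polynomials $a(x',\xi')$. Here $g(t,z)$ is a real polynomial of degree at
most two in $z$, independent of $h$. We choose the scalar factor so that
$g(t,0)=\xi_0(t)$. The components of the map
\[
\chi(t,\tau,z)=\bigl(t,\ \tau+g(t,z),\ \rho'(t)+R(t)z\bigr)
\]
are the symbols of $U^{-1}x_jU$ and $U^{-1}hD_jU$, and their Moyal brackets
reduce to Poisson brackets. Hence $\chi$ is canonical, and
$\chi(t,0,0)=\rho(t)$.

Following the use of symplectic dilations in \cite{IP} and \cite{Ho1}, we put
$h=\eps^{40}$ and give the variables the weights
\[
\begin{array}{c|c|c|c|c|c|c|c}
t&\tau&y_1&\eta_1&y_J&\eta_J&y_I,\eta_I,y_K,\eta_K&h\\ \hline
8&32&16&24&15&25&20&40
\end{array}
\]
The weights of conjugate variables add up to that of $h$. A function is called
$O_j$ if its Taylor series at $0$ contains only monomials of weight $\geq j$.
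From now on we suppose $e>0$, which can be arranged by changing the sign of
$P$. We write $e_0$, $b_0$, $\kappa_0$ for the values of $e$, $b$, $\kappa$ at
$\bar\rho$, and
\[
Q_t(y_I,\eta_I)=e(\rho(t))\,|A(t)(y_I,\eta_I)|^2 .
\]

\begin{lemma}\label{taylor}
We have
\[
(p+h\subbar)\circ\chi=Q_t+h\subbar(\rho(t))
+e_0\bigl(\eta_1^2+b_0\kappa_0y_1^3+2b_0y_1\tau\bigr)+O_{50}.
\]
\end{lemma}

\begin{proof}
Write $\Lambda\circ\chi=\tau+\lambda(t,z)$. The line $\tau=0$, $z=0$ is an
integral curve of the Hamilton field of this function and lies in its zero
set. Hence $\lambda=\lambda_2(t,z)+O(|z|^3)$ with $\lambda_2$ a quadratic form
in $z$. By \eqref{frame},
\[
\{\psi,\Lambda\}=\dif_{y_1}\lambda_2+O(|z|^2),\qquad
\{\beta,\Lambda\}=\dif_{y_J}\lambda_2+O(|z|^2).
\]
These functions do not depend on $\tau$ and vanish on $\Sigma$, so their
linear parts do not contain $y_J$. Thus $\lambda_2$ contains no product of a
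component of $y_J$ with $y_1$ or with a component of $y_J$. Moreover
$\dif_{y_1}^2\lambda_2=\kappa(\rho(t))$. All the remaining quadratic monomials
in $z$ other than $y_1^2$ have weight $\geq35$. Therefore
\begin{gather*}
\Lambda=\tau+\tfrac12\kappa_0y_1^2+O_{35},\qquad
\varphi=b_0y_1+O_{24},\qquad \psi=\eta_1+O_{30},\\
\alpha=A(t)(y_I,\eta_I)+O_{30},\qquad \beta=O_{25}.
\end{gather*}
Insert this in \eqref{nf}. Since $e$ and $\subbar$ differ from their values at
$\rho(t)$ by $O_{15}$, the lemma follows.
\end{proof}

We extend the coefficients of $P$ to $\R^{n+1}$ with bounded derivatives. Let
$\Sch_+$ be the Schwartz space of the half space $\{(s,y):s\geq0\}$. Let
$\mathcal D_{\eps}$ be the unitary dilation of $L^2(\R^n)$ that sends $f(y)$ to
a multiple of
$f(\eps^{-16}y_1,\eps^{-20}y_I,\eps^{-15}y_J,\eps^{-20}y_K)$. Fix a cutoff
$\theta$ with small support, equal to $1$ near $0$, and for $u\in\Sch_+$ set
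\[
T_hu(x_0,\cdot)=\theta(x_0)\,U(x_0)\,\mathcal D_{\eps}\,u(\eps^{-8}x_0,\cdot),
\qquad x_0\geq0 .
\]
With the Weyl quantization for $h=1$, define
\begin{gather*}
\mathcal H=Q_0^w+\subbar(\bar\rho),\qquad
\mathcal K=\frac{d}{dt}\bigl(Q_t^w+\subbar(\rho(t))\bigr)\Big|_{t=0},\\
\mathcal M=e_0\bigl(D_{y_1}^2+b_0\kappa_0y_1^3+2b_0y_1D_s\bigr).
\end{gather*}

\begin{proposition}\label{expansion}
There are differential operators $P_j$ in $(s,y)$, with polynomial
coefficients, such that as formal series
\begin{equation}\label{series}
\sum_j\eps^jP_j=\eps^{40}\Bigl(\mathcal H+\eps^8(\mathcal M+s\mathcal K)
+\sum_{j\geq10}\eps^jP_{40+j}\Bigr),
\end{equation}
and such that the following estimates hold in $L^2(\{x_0>0\})$, for all
$N,\gamma,\delta$ and uniformly for $u$ in a bounded subset of $\Sch_+$:
\begin{gather}
\|x^{\gamma}(hD)^{\delta}T_hu\|=O(h^{|\gamma|/5}),\label{loc}\\
\Bigl\|h^mP^*T_hu-T_h\sum_{j<N}\eps^jP_ju\Bigr\|=O(\eps^N).\label{rem}
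\end{gather}
\end{proposition}

\begin{proof}
Let first $a(x,\xi)$ be a polynomial. Then $U^{-1}a^wU$ has the symbol
$a\circ\chi+h^2r$, where $r$ is a polynomial in $(\tau,z,h)$ with coefficients
smooth in $t$. It suffices to check this when $a$ is a power of a linear form
$\ell$. The symbol is then a Moyal power of $f=\ell\circ\chi$, and the terms of
first order in $h$ vanish because $\{f^i,f\}=0$.

Under the dilation, a monomial of weight $j$ is quantized as $\eps^j$ times a
fixed differential operator with polynomial coefficients. Taylor's formula in
$t=\eps^8s$ gives an expansion in powers of $\eps$. Its remainder of order $N$
is $\eps^N$ times a differential operator whose coefficients are bounded by a
power of $1+s+|y|$. Derivatives of $\theta$ are supported where
$s\geq C^{-1}\eps^{-8}$ and contribute $O(h^{\infty})$. Since each
$x_j\circ\chi$ is $O_8$, we obtain \eqref{loc}.

The symbol of $h^mP^*$ is $p+h\subbar+O(h^2)$ and is a polynomial in
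$(\xi,h)$. Replace its coefficients by their Taylor polynomials of degree $N'$
at $x=0$. By \eqref{loc} this changes $h^mP^*T_hu$ by $O(h^{(N'-m)/5})$, and it
does not affect the terms of weight $\leq8N'$. Taking $N'$ large gives
\eqref{rem}. Finally \eqref{series} follows from Lemma \ref{taylor}, since
$h^2$ has weight $80$, and $t^2Q_t$ and $t^2h$ are $O_{56}$.
\end{proof}

\section{Failure of local solvability}\label{sec:fail}

\subsection{A zero of the Stokes coefficient}

Put
\[
L(\zeta)=D_X^2+X^3+\zeta X,\qquad \omega=e^{2\pi i/5}.
\]
By \cite[Theorem 6.1]{Si}, the equation $L(\zeta)w=0$ has a solution
$\Y(X;\zeta)$, entire in both variables, such that
\begin{equation}\label{asy}
\Y\sim X^{-3/4}e^{-\mathcal E},\qquad \Y'\sim-X^{3/4}e^{-\mathcal E},\qquad
\mathcal E=\tfrac25X^{5/2}+\zeta X^{1/2},
\end{equation}
as $X\to\infty$ in closed subsectors of $|\arg X|<3\pi/5$, locally uniformly
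in $\zeta$. The functions $\Y_j=\Y(\omega^{-j}X;\omega^{-2j}\zeta)$ are
solutions too, and $\Y_j,\Y_{j+1}$ are independent for every $\zeta$. One has
\[
\Y_0=C_0(\zeta)\Y_1-\omega\Y_2,
\]
where the Stokes coefficient $C_0$ is a nonconstant entire function and
\[
C_0(\zeta)+\omega^2C_0(\omega\zeta)C_0(\omega^4\zeta)=\omega^3 .
\]
If $C_0$ omitted the value $0$ it would also omit $\omega^3$, against Picard's
theorem. We need the following more precise form of this observation, see
\cite[Lemma 3.3]{BN3} and also \cite{BNJ}.

\begin{proposition}\label{zero}
The function $C_0$ has a zero $\zeta_0$ with $\im\zeta_0<0$.
\end{proposition}

\subsection{Inversion of the model}

We shall not need to know the multiplicity of $\zeta_0$.

\begin{lemma}\label{green}
We have $\Y_0(\cdot\,;\zeta_0)\in\Sch(\R)$. For $\zeta$ near $\zeta_0$ there is
a holomorphic family of continuous operators $G(\zeta)$ on $\Sch(\R)$ such that
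$L(\zeta)G(\zeta)=W(\zeta)\,\mathrm{Id}$, where $W$ is holomorphic and not
identically zero.
\end{lemma}

\begin{proof}
Let $\zeta$ vary in a small disc around $\zeta_0$, and put
\[
\Phi(X)=\re\mathcal E\quad(X\geq0),\qquad
\Phi(X)=\im\zeta\,|X|^{1/2}\quad(X\leq0).
\]
The expansion \eqref{asy} applies to $\Y_0$ and $\Y_1$ on the positive axis,
where the exponential factors have modulus $e^{-\Phi}$ and $e^{\Phi}$. It
applies to $\Y_2$ and $\Y_3$ on the negative axis, where the factors are
$\exp(\mp i(\frac25|X|^{5/2}+\zeta|X|^{1/2}))$, of modulus $e^{\Phi}$ and
$e^{-\Phi}$. Let $w_+=\Y_0$ and $w_-=\Y_2$. Then $w_+$ is a combination of
$\Y_2,\Y_3$ and $w_-$ is a combination of $\Y_0,\Y_1$, with entire
coefficients. Hence on the whole real line
\[
|w_{\pm}|\leq Ce^{\mp\Phi},\qquad |w_{\pm}'|\leq C(1+|X|)e^{\mp\Phi}.
\]
At $\zeta_0$ we have $w_+=-\omega w_-$. These bounds and the equation prove
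the first assertion.

Define
\[
G(\zeta)f(X)=w_-(X)\int_X^{\infty}w_+f\,dZ+w_+(X)\int_{-\infty}^Xw_-f\,dZ .
\]
Then $LGf=Wf$ with $W=w_+w_-'-w_+'w_-$. This is $C_0$ times the Wronskian of
$\Y_1$ and $\Y_2$, so $W\not\equiv0$. With $r(X)=\mathrm{sgn}(X)|X|^{1/2}$, and
because $\im\zeta<0$, we have
\[
\Phi(Z)-\Phi(X)\geq C^{-1}\bigl(r(Z)-r(X)\bigr)-C,\qquad Z\geq X .
\]
So the kernel of $G$ is bounded by $C\exp(-|r(Z)-r(X)|/C)$, and the kernel of
$\dif_XG$ by $C(1+|X|)$ times this. Both operators therefore preserve rapid
decrease. The higher derivatives of $Gf$ are estimated by the equation. All
the bounds are uniform in $\zeta$, and Cauchy's formula gives the holomorphy.
\end{proof}

\begin{lemma}\label{onto}
Let $\kappa_0\neq0$. There is $\zeta_1$ with $\im\zeta_1>0$ having the
following properties. Let $\mathcal V\subset\Sch_+$ be the linear span of the
functions $s^je^{i\zeta_1s}f(y)$, with $j\geq0$ and $f\in\Sch(\R^n)$. Then
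$\mathcal M\mathcal V=\mathcal V$, and $\mathcal M(e^{i\zeta_1s}w(y_1))=0$ for
some $w\in\Sch(\R)$, $w\neq0$.
\end{lemma}

\begin{proof}
Put $y_1=\varrho X$, with $\varrho$ real and $\varrho^5b_0\kappa_0=1$. Then
$\mathcal M=e_0\varrho^{-2}L(\nu D_s)$, where $\nu=2b_0\varrho^3$ is real and
not zero. By complex conjugation, Lemma \ref{green} has a counterpart near
$\overline{\zeta_0}$. Let $\zeta_1$ be the one of $\zeta_0/\nu$ and
$\overline{\zeta_0}/\nu$ that lies in the upper half plane. The existence of
$w$ is then clear.

Let $G$ act in the variable $X$, the other components of $y$ being parameters.
Integrating over a small circle around $\zeta_1$, set
\[
u=\frac{j!}{2\pi i}\oint
\frac{e^{i\zeta s}\,G(\nu\zeta)f}{(\zeta-\zeta_1)^{j+1}\,W(\nu\zeta)}\,d\zeta .
\]
The integrand is meromorphic in $\zeta$, so $u\in\mathcal V$, and
$L(\nu D_s)u=(is)^je^{i\zeta_1s}f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

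The hypotheses also hold at $(0,-\bar\xi)$, and passing to this point changes
the sign of $\sub/e$. We may therefore assume that $e>0$ and that
\begin{equation}\label{border}
\Trp F_p(\rho(t))+\sub(\rho(t))=O(t^2).
\end{equation}
By Lemma \ref{normal} (iii), $\kappa_0\neq0$.

By Lemma \ref{normal} (ii), the lowest eigenvalue of the harmonic oscillator
$Q_t^w$ is $\Trp F_p(\rho(t))$. Let $g_0(y_I)$ be the normalized ground state
of $Q_0^w$, and let $\Pi$ be the projection on $g_0$ in the variables $y_I$. By
\eqref{border} and the Hermite expansion, $\mathcal H\Pi=\Pi\mathcal H=0$ and
$\mathcal H$ is invertible on $(1-\Pi)\mathcal V$. The function
$(Q_t^wg_0,g_0)-\Trp F_p(\rho(t))$ is nonnegative and vanishes at $t=0$, so its
derivative vanishes there. With \eqref{border} this gives
\[
\Pi\mathcal K\Pi=0 .
\]
If $k=0$ we take $\Pi=1$, and \eqref{border} says that
$\mathcal H=\mathcal K=0$.

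Multiply \eqref{series} on the left by $\eps^{-40}(1-\Pi)+\eps^{-48}\Pi$. We
obtain a formal power series $\sum_{j\geq0}\eps^jB_j$ of operators on
$\mathcal V$, with
\[
B_0=\mathcal H+\mathcal M\Pi+s\,\Pi\mathcal K(1-\Pi).
\]
This operator is onto. Indeed, to solve $B_0u=f$ we first find $(1-\Pi)u$ from
$\mathcal H(1-\Pi)u=(1-\Pi)f$. We then find $\Pi u$ from
\[
\mathcal M\Pi u=\Pi f-s\,\Pi\mathcal K(1-\Pi)u ,
\]
using Lemma \ref{onto} and the fact that $\mathcal M$ commutes with $\Pi$. The
kernel of $B_0$ contains
\[
u_0=e^{i\zeta_1s}\,w(y_1)\,g_0(y_I)\,e^{-|y_J|^2-|y_K|^2}.
\]
Hence we can choose $u_j\in\mathcal V$, $j\geq1$, recursively so that
$B_0u_j=-\sum_{i=1}^jB_iu_{j-i}$. The series $\sum\eps^ju_j$ is then
annihilated by \eqref{series}. By Borel's lemma there is a family
$u^h\sim\sum\eps^ju_j$, bounded in $\Sch_+$. Put $v_h=T_hu^h$.

By Proposition \ref{expansion}, the quantity
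\[
\Delta(h)=e^{-1/h}+\|P^*v_h\|_{L^2(x_0>0)}
+\sum_{|\delta|\leq m}\|D^{\delta}v_h\|_{L^2(x_0>0,\ |x|\geq h^{1/10})}
\]
is $O(h^{\infty})$. On the initial plane
$v_h(0)=U(0)\mathcal D_{\eps}u^h(0)$, so
\begin{equation}\label{trace}
\|v_h(0)\|_{L^2}\to\|u_0(0)\|_{L^2}>0,\qquad
\|v_h(0)\|_{H^q}=O(h^{-q})\quad\text{for all }q\geq0 .
\end{equation}

Suppose now that \eqref{CP} has a $C^m$ solution $u$ near the origin in
$\{x_0\geq0\}$. Let $\chi_0$ be a cutoff equal to $1$ near the origin, with
support so small that $u$ is defined on its part in $x_0\geq0$. Integrate by
parts in $(Pu,\chi_0v_h)_{L^2(x_0>0)}=0$. Because of the form of the data,
only one boundary term survives, and
\[
|(\phi,\chi_0v_h(0))|=|(u,P^*(\chi_0v_h))|\leq C\Delta(h)
\]
for small $h$. By the trace theorem we also have
$\|(1-\chi_0)v_h(0)\|_{L^2}\leq C\Delta(h)$. Thus the continuous functionals
\[
\phi\mapsto\Delta(h)^{-1}(\phi,v_h(0)),\qquad h=1/j,\ j\ \text{large},
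\]
are bounded at every $\phi$ for which \eqref{CP} is solvable. If these $\phi$
formed a nonmeagre subset of $H^{\infty}(\R^n)$, the Banach--Steinhaus theorem
would give $q$ and $C$ such that
\[
|(\phi,v_h(0))|\leq C\Delta(h)\|\phi\|_{H^q}\qquad
\text{for all }\phi\in H^{\infty}(\R^n).
\]
For $\phi=v_h(0)$ this contradicts \eqref{trace}, since
$\Delta(h)=O(h^{\infty})$. Theorem \ref{thm1} is proved. \qed

\section{Bicharacteristics and Transition}\label{sec:bich}

Under (H1)--(H3), the absence of tangent bicharacteristics is equivalent to
the vanishing of $H_S^3p$ on $\Sigma$, see \cite{N04} and
\cite[Ch.~3]{NBook}. We use only one implication, and include a direct proof.

\begin{lemma}\label{tangent}
If $\kappa=0$ on $\Sigma$ near $\bar\rho$, no bicharacteristic is tangent to
$\Sigma$ at $\bar\rho$.
\end{lemma}

\begin{proof}
We use \eqref{p2}, with $\mathbf n=(\psi,\alpha,\beta)$ in place of
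$(\varphi_2,\dots,\varphi_r)$. Along a bicharacteristic outside $\Sigma$ we
have $\varphi_0\neq0$. Changing the signs of $\varphi_0,\varphi_1,\Lambda$ if
necessary, we may suppose $d=\varphi_0>0$. Then $d$ is comparable to the
distance from $\Sigma$, and $p_2=0$ gives
\[
0\leq\Lambda\leq2d,\qquad \varphi_1=\Lambda-d,\qquad
|\mathbf n|^2=\Lambda(2d-\Lambda)\leq2\Lambda d .
\]
A dot denotes differentiation along the bounded field $H_{p_2}/(2d)$, which is
$\pm d/dx_0$. Thus
\begin{equation}\label{flow}
d\,\dot f=\varphi_1\{\Lambda,f\}+\Lambda\{\varphi_1-\Lambda,f\}
+\textstyle\sum_j\mathbf n_j\{\mathbf n_j,f\}.
\end{equation}

Write $\{\Lambda,\mathbf n_j\}=a_j\varphi_1+O(\Lambda+|\mathbf n|)$ with smooth
$a_j$. On $\Sigma$,
\[
a_j=\{\psi,\{\Lambda,\mathbf n_j\}\}/\{\psi,\varphi_1\}.
\]
This vanishes for $\mathbf n_j=\psi$ by hypothesis. It vanishes for the
components of $\beta$ by Jacobi's identity, because $H_{\beta_i}$ and
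$H_{\Lambda}$ are tangent to $\Sigma$. Let $a$ be the vector of the
coefficients belonging to $\alpha$, and let $\mathcal R=\Lambda+d|\mathbf n|$.
From \eqref{flow},
\begin{gather*}
\dot\Lambda=a\cdot\alpha+O(\mathcal R),\qquad
d\,\dot\alpha=\varphi_1^2a+M\alpha+O(\mathcal R),\\
d\,\dot d=O(d^2+\Lambda+|\mathbf n|).
\end{gather*}
Define $v$ by ${}^tMv=a$. Since $M$ is skew, $v\cdot a=0$, and therefore
\[
(d\,v\cdot\alpha)^{\cdot}=a\cdot\alpha+O(\mathcal R),\qquad
(d^3)^{\cdot}=O(d^3+\mathcal R).
\]
Now $d|\mathbf n|\leq(2\Lambda d^3)^{1/2}$. For large $C_1$ the function
$\Gamma=\Lambda-d\,v\cdot\alpha+C_1d^3$ is thus comparable to $\Lambda+d^3$,
and $|\dot\Gamma|\leq C\Gamma$. By Gronwall's lemma $\Gamma$ cannot tend to $0$
on a bounded interval of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} and Corollary \ref{cor}]
Suppose that the Cauchy problem is well posed near the origin. Then it is well
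posed near every nearby point. By \eqref{IPH} and Lemma \ref{normal} (ii), the
two smooth functions $\Trp F_p\pm\sub$ are real and nonnegative on $\Sigma$
near $\bar\rho$. If one of them vanishes at a point $\rho$, so does its
differential. If in addition $H_S^3p(\rho)\neq0$, then Theorem \ref{thm1},
applied at $\rho$, contradicts well posedness. This proves (i).

If a bicharacteristic is tangent to $\Sigma$ at $\bar\rho$, Lemma
\ref{tangent} gives points of $\Sigma$ arbitrarily close to $\bar\rho$ where
$H_S^3p\neq0$. If $\Trp F_p(\bar\rho)=0$, then $k=0$ and $\Trp F_p$ vanishes on
$\Sigma$ near $\bar\rho$. In both cases of (ii) the strict inequality in (i)
fails at these points, which proves (ii).

In Corollary \ref{cor} the necessity follows from \eqref{IPH} and (ii), and the
sufficiency is the result of \cite[Ch.~5]{NBook}. In codimension three the
defining functions are $\Lambda,\varphi,\psi$, so $k=0$.
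\end{proof}

The construction uses only a finite jet of the symbol along $\rho(t)$. It can
therefore survive a change of spectral type. Suppose that (H1) holds, that
$\Sigma$ has codimension three, and that (H3) holds at $\bar\rho$ only. The
bracket on $N$ then has rank two near $\bar\rho$, and its kernel is a null
line at $\bar\rho$. After a rotation this kernel is spanned by $d\Lambda$,
where $\Lambda=\varphi_0+\mu\varphi_1$ and $\mu(\bar\rho)=1$.

Put $\psi=\varphi_2$. Since $\{\psi,\varphi_1\}\neq0$, we can extend $\mu$ off
$\Sigma$ as a function of $(x,\xi')$ with $\{\psi,\mu\}=0$ on $\Sigma$. With
$\varphi=\mu\varphi_1$ and $\vartheta=\mu^{-2}-1$,
\[
p=e\,(2\varphi\Lambda+\psi^2-\Lambda^2+\vartheta\varphi^2).
\]
The possibly nonzero eigenvalues of $F_p$ are
$\pm e\{\psi,\varphi\}\sqrt{-\vartheta}$, so the sign of $\vartheta$ gives the
spectral type. Let again $\rho(t)$ be the integral curve of $H_{\Lambda}$
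through $\bar\rho$.

\begin{theorem}\label{thm3}
In this situation assume that $\{\psi,\{\psi,\Lambda\}\}(\bar\rho)\neq0$,
$\vartheta(\rho(t))=O(t^3)$ and $\sub(\rho(t))=O(t^2)$. Then the conclusion of
Theorem \ref{thm1} holds.
\end{theorem}

\begin{proof}
We repeat the construction with $k=l=0$. The only new term is
$\vartheta\varphi^2$. Along the curve $\dif_{y_1}\vartheta=\{\psi,\vartheta\}=0$,
and $t^3$ has weight $24$. Hence $\vartheta=O_{20}$ and
$\vartheta\varphi^2=O_{52}$. Lemma \ref{taylor} and Proposition
\ref{expansion} remain valid, with $\mathcal H=\mathcal K=0$, and the proof of
Theorem \ref{thm1} applies with $\Pi=1$.
\end{proof}

For instance, with $x''=(x_2,\dots,x_n)$, Theorem \ref{thm3} applies to
\[
-D_0^2+2x_1D_0D_n+D_1^2+\bigl(x_1^3+\vartheta(x_0,x'')x_1^2\bigr)D_n^2
\]
for every real $C^{\infty}$ function $\vartheta$ such that
$\vartheta(x_0,0)=O(x_0^3)$, however its sign varies with $x''$.

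\end{document}
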